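\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dHR}{\mathrm{d}_{\mathrm{HR}}}
\newcommand{\dI}{\mathrm{d}_{\mathrm{I}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
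\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|#1|_{\bT}}

\begin{document}

\title{Intertwining distance and the rate of stability of commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A20 (Primary) 47A13, 46L07, 11J20 (Secondary)}
\keywords{Almost commuting unitaries, noncommutative tori, stability, Diophantine approximation}

\begin{abstract}
Gerhold and Shalit proved that, for an ergodic antisymmetric matrix $\Theta$, the infinite ampliation of an almost $\Theta$-commuting $d$-tuple of unitaries is close to a $\Theta$-commuting tuple. We remove the ergodicity assumption and find the optimal rate. Let $\omega_\Theta(\delta)$ be the largest distance that can occur when the relations hold up to $\delta$. For every $\Theta$ we determine $\omega_\Theta$ by an explicit Diophantine formula, up to rescaling its value and its argument by constants that depend only on $d$. In particular, we characterize the matrices for which a H\"older estimate with a given exponent holds. In two cases we obtain matching bounds with absolute constants and no rescaling of the argument. For commuting tuples, $\omega_0(\delta)$ is of order $\min\{1,\sqrt{d\delta}\}$. For $q$-commuting pairs, the order is $\sqrt\delta+1/\nu$, where $\nu$ is the least order of a root of unity $\zeta$ with $0<|\zeta-q|\le\delta$.
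\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A system of equations is called stable if its approximate solutions lie near exact ones. To use such a statement one needs an answer to a second question:

\vskip 5pt
\begin{center}
{\em If the equations hold up to an error $\delta$, how far away can the nearest solution be?}
\end{center}
\vskip 5pt

For commutation relations in the operator norm, the answers have come long after the stability theorems themselves. Lin \cite{Lin97} proved that two almost commuting selfadjoint matrices are near commuting ones, uniformly in their size, and about twenty years later Kachkovskiy and Safarov \cite{KS} obtained the optimal rate $\delta^{1/2}$. Pairs of unitary matrices are not stable, by an example of Voiculescu \cite{Voi}. When the topological obstruction behind that example vanishes, Dor-On, Hall and Kachkovskiy \cite{DHK} obtained the rate $\delta^{2/15}$, and Herrera \cite{Her} improved it to $\delta^{1/8}$.

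The obstruction disappears if the operators are given infinite multiplicity. For two almost commuting unitaries this is due to Lin \cite{Lin95,Lin98}, and for longer tuples it follows from \cite{Lin24}; these results do not provide a rate. Infinite multiplicity is also the setting of the theorem of Haagerup and R{\o}rdam \cite{HR} that the generators of the rotation algebras can be chosen to depend on the angle in a $\frac12$-H\"older way. Using the dilation techniques of \cite{GPSS,GS22}, Gerhold and Shalit \cite{GS24} proved stability after ampliation for all {\em ergodic} twisted commutation relations, which include $vu=quv$ when $q$ is not a root of unity. Their estimate \cite[Corollary 4.8]{GS24} is at best of order $\delta^{1/4}$, and without ergodicity it does not tend to zero. For pairs of matrices and a root of unity $q$, stability after ampliation is proved, without a rate, in \cite[Theorem 1.7]{Her}; it is remarked there that this also appears to follow from work of Hua and Wang \cite{HW}.

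\subsection{Objective}

Our aim is to find the rate of stability after ampliation for all twisted commutation relations. Let $d\ge2$ and let $\Theta=(\theta_{k,\ell})$ be a real antisymmetric $d\times d$ matrix. A tuple $U=(U_1,\ldots,U_d)$ of unitaries on $\cH$ is {\em $\delta$-almost $\Theta$-commuting} if
\[
\|U_\ell U_k-e^{i\theta_{k,\ell}}U_kU_\ell\|\le\delta\qquad(k,\ell=1,\ldots,d),
\]
and {\em $\Theta$-commuting} if this holds with $\delta=0$. With $\|A-B\|=\max_j\|A_j-B_j\|$, put
\[
\dist_\Theta(U)=\inf\{\|U\otimes 1_{\ell^2}-V\| : V\text{ is a $\Theta$-commuting unitary tuple on }\cH\otimes\ell^2\}.
\]
The {\em modulus of stability} is
\[
\omega_\Theta(\delta)=\sup\{\dist_\Theta(U): U\text{ is $\delta$-almost $\Theta$-commuting}\}.
\]
If $d=2$ and $q=e^{i\theta_{1,2}}$, we also write $q$ in place of $\Theta$. The matrix $\Theta$ is {\em ergodic} if the columns of $(e^{i\theta_{k,\ell}})$ generate a dense subgroup of $\bT^d$. The main theorem of \cite{GS24} says that $\omega_\Theta(\delta)\to0$ as $\delta\to0$ for ergodic $\Theta$.

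For $x\in\bR^p$ let $|x|$ and $|x|_1$ be the Euclidean norm and the $\ell^1$ norm, and let $\tn{x}$ be the Euclidean distance from $x$ to $2\pi\bZ^p$. Let
\[
\Gamma_\Theta=\{n\in\bZ^d:\Theta n\in2\pi\bZ^d\};
\]
this group is trivial exactly when $\Theta$ is ergodic. For $\delta>0$ define
\[
\kappa_\Theta(\delta)=\sup_{n\in\bZ^d\setminus\Gamma_\Theta}\min\Bigl\{\frac1{|n|},\frac{\delta}{\tn{\Theta n}}\Bigr\},
\qquad
\rho_\Theta(\delta)=\max\Bigl\{\frac1{|m|}:0\ne m\in\bZ^d,\ \tn{\Theta m}\le\delta|m|\Bigr\},
\]
where an empty supremum is $0$, and put
\[
\psi_\Theta(\delta)=\sqrt\delta+\min\{\kappa_\Theta(\delta),\rho_\Theta(\delta)\}.
\]

\begin{maintheorem}[Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:pairs} below]
Let $0<\delta\le1$.
\begin{enumerate}
\item There is a constant $C$, depending only on $d$, such that for every $\Theta$
\[
C^{-1}\psi_\Theta(\delta)\le\omega_\Theta(\delta)\le C\,\psi_\Theta(C\delta).
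\]
In particular, $\omega_\Theta(\delta)\to0$ as $\delta\to0$ for every $\Theta$.
\item For $\Theta=0$ and every $d\ge2$,
\[
\tfrac1{40}\min\{1,\sqrt{d\delta}\}\le\omega_0(\delta)\le200\sqrt{d\delta}.
\]
\item For $q\in\bT$, let $\nu_q(\delta)$ be the least order of a root of unity $\zeta$ with $0<|\zeta-q|\le\delta$. There is an absolute constant $C$ such that
\[
C^{-1}\Bigl(\sqrt\delta+\frac1{\nu_q(\delta)}\Bigr)\le\omega_q(\delta)\le C\Bigl(\sqrt\delta+\frac1{\nu_q(\delta)}\Bigr).
\]
\end{enumerate}
\end{maintheorem}

It follows that the rate is exactly $\delta^{1/2}$ whenever $\Theta/2\pi$ is rational. For pairs with an irrational angle, the supremum of the admissible H\"older exponents is the reciprocal of the irrationality exponent (Corollary \ref{cor:holder} and Example \ref{ex:pairs}). The function $\omega_\Theta$ can have large jumps. Part (3) locates them exactly, whereas for $d\ge3$ we locate them only up to a constant factor. We also do not determine the best dependence on $d$ in part (1); our proof gives a polynomial one.

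The proof begins with part (2). We measure the unitaries one after another, and measure again those for which the outcome has become inaccurate. This produces enough approximate joint eigenvectors to build a nearby commuting tuple. A tensor product argument then shows that, for every $\Theta$, the distance $\dist_\Theta(U)$ is governed by the failure of $U$ to be invariant under a certain group of gauge rotations. We estimate this failure by a transference theorem for lattices, combined with an inequality that improves itself. Part (3) needs one more ingredient, a spectral argument for pairs whose commutator has a definite sign.

\subsection{Two distances between tuples}\label{subsec:dist}

All Hilbert spaces are separable. Direct sums, tensor products and multiplication by $\lambda\in\bT^d$ are applied to tuples coordinatewise, and a point of $\bT^d$ is regarded as a tuple on $\bC$. We write $A^{(\infty)}=A\otimes1_{\ell^2}$, and $A^n=A_1^{n_1}\cdots A_d^{n_d}$ for a unitary tuple $A$ and $n\in\bZ^d$.

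\begin{definition}
Let $A$ and $B$ be $d$-tuples of operators on $\cH$ and $\cK$. Their {\em Haagerup-R{\o}rdam distance} and their {\em one-sided intertwining distance} are
\begin{align*}
\dHR(A,B)&=\inf\{\|RA^{(\infty)}R^*-B^{(\infty)}\|:R\colon\cH\otimes\ell^2\to\cK\otimes\ell^2\text{ is unitary}\},\\
\dI(A\to B)&=\inf\{\|B^{(\infty)}W-WA\|:W\colon\cH\to\cK\otimes\ell^2\text{ is an isometry}\}.
\end{align*}
\end{definition}

By Voiculescu's theorem, $\dHR$ agrees on unitary tuples with the distance of the same name in \cite{GPSS,GS24} (see \cite[Remark 2.2]{GS24}), but we only use the definition above. Note that $\dist_\Theta(U)$ is the infimum of $\dHR(U,V)$ over all $\Theta$-commuting $V$.

Both distances satisfy the triangle inequality, and $\dI\le\dHR$. They do not change if an argument is ampliated or replaced by a unitarily equivalent tuple, and they do not increase if both arguments are tensored with the same unitary tuple. Finally, let $Z$ be a commuting unitary tuple with joint spectrum in a set $\Sigma\subseteq\bT^d$. By the spectral theorem, $Z$ is a norm limit of direct sums of points of $\Sigma$. Taking direct sums of isometries, or of unitaries, gives
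\begin{equation}\label{eq:fibres}
\dI(A\otimes Z\to B)\le\sup_{\lambda\in\Sigma}\dI(\lambda A\to B),\qquad
\dHR(A\otimes Z,B)\le\sup_{\lambda\in\Sigma}\dHR(\lambda A,B).
\end{equation}

\section{The intertwining distance controls the Haagerup-R{\o}rdam distance}

The next lemma uses the absorption argument of \cite[Theorem 2.6]{GPSS} and \cite[Theorem 2.1]{GS24}. Those theorems start from a bound on a compression $W^*BW-A$, and lose a square root in passing to $BW-WA$. We shall always estimate the latter directly.

\begin{lemma}\label{lem:CB}
For unitary tuples $A$ and $B$,
\[
\dHR(A,B)\le2\sqrt2\,\bigl(\dI(A\to B)+\dI(B\to A)\bigr).
\]
\end{lemma}

\begin{proof}
Let $a>\dI(A\to B)$. After ampliating $B$, we have an isometry $W$ with $\|B_jW-WA_j\|\le a$ for all $j$. Since $A_j$ and $B_j$ are unitary, also $\|W^*B_j-A_jW^*\|\le a$. Put $P=1-WW^*$, and let $T$ be the compression of $B$ to the range of $P$. Then
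\[
B_j-WA_jW^*-PB_jP=(B_jW-WA_j)W^*+W(W^*B_j-A_jW^*)P.
\]
The two terms on the right have norm at most $a$ and are supported on orthogonal subspaces. Hence $\dHR(B,A\oplus T)\le\sqrt2a$, and so $\dHR(A\oplus B,A\oplus A\oplus T)\le\sqrt2a$. Since $\dHR(A\oplus A\oplus T,A\oplus T)=0$, we get $\dHR(B,A\oplus B)\le2\sqrt2a$. Now exchange $A$ and $B$ and use the triangle inequality.
\end{proof}

Our constructions will produce intertwiners that are only bounded below, which is enough.

\begin{lemma}\label{lem:polar}
Let $A$ and $B$ be unitary tuples on $\cH$ and $\cK$. If $X\colon\cH\to\cK$ satisfies $\frac12\le X^*X\le1$ and $\|BX-XA\|\le s$, then $\dI(A\to B)\le3\sqrt2\,s$.
\end{lemma}

\begin{proof}
Put $T=X^*X$. Then $\|[T,A_j]\|=\|(XA_j)^*XA_j-(B_jX)^*B_jX\|\le2s$. The series $(1-x)^{-1/2}=\sum c_kx^k$ has positive coefficients, and its derivative at $\frac12$ is $\sqrt2$. Since $\|1-T\|\le\frac12$,
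\[
\|[T^{-1/2},A_j]\|\le2s\sum_k kc_k2^{1-k}=2\sqrt2\,s.
\]
Thus the isometry $W=XT^{-1/2}$ satisfies $\|B_jW-WA_j\|\le\sqrt2s+2\sqrt2s$.
\end{proof}

\section{Approximating almost commuting tuples}\label{sec:commuting}

In this section $\Theta=0$.

\subsection{The basic measurement construction}

All integrals over tori are taken with respect to normalized Haar measure. Fix an integer $N\ge1$. We need two functions on $\bT$.

Let $g(e^{it})=c\cos(2Nt)$ for $|t|\le\pi/(4N)$ and $g=0$ elsewhere, with $c>0$ chosen so that $\int g^2=1$. Then $\sum_nn^2|\hat g(n)|^2=(2N)^2$. For a unitary $u$, an operator $y$ and a vector $\eta$, Parseval's identity and the bound $\|[y,u^n]\|\le|n|\,\|[y,u]\|$ give
\begin{equation}\label{eq:g}
\int_\bT\|g(\bar\zeta u)\eta\|^2\,d\zeta=\|\eta\|^2,\qquad
\Bigl(\int_\bT\|[y,g(\bar\zeta u)]\eta\|^2\,d\zeta\Bigr)^{1/2}\le2N\|[y,u]\|\,\|\eta\|.
\end{equation}

Next, let $\varphi$ be the odd $2\pi$-periodic function whose derivative is the convolution of $\operatorname{sgn}(\cos t)$ with $4\cdot1_{[-\pi/4,\pi/4]}$. Then $\varphi(t)=t$ for $|t|\le\pi/4$, and $\|\varphi\|_\infty=3\pi/8<6/5$. The two factors of the convolution have $L^2$ norms $1$ and $2$, so $\sum_n|n\hat\varphi(n)|\le2$. Define
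\[
f(e^{it})=e^{it}-\exp\bigl(i\varphi(Nt)/N\bigr).
\]
Then, for $z\in\bT$ and $u,y$ as above,
\begin{equation}\label{eq:f}
fg=0,\qquad|f(z)-(z-1)|\le\frac6{5N},\qquad\|[f(u),y]\|\le3\|[u,y]\|.
\end{equation}
For the last estimate, write $f(u)=u-e^{ih}$ with the selfadjoint operator $h=N^{-1}\sum_n\hat\varphi(n)u^{Nn}$, and note that $\|[e^{ih},y]\|\le\|[h,y]\|\le2\|[u,y]\|$.

The family $g(\bar\zeta u)$ describes an approximate measurement of $u$ with outcome $\zeta$. Approximate joint measurements of almost commuting operators were considered by Hastings \cite{Has}, and ordered products of bump functions define Lin's synthetic spectrum \cite{Lin24}. Measuring each of $U_1,\ldots,U_d$ once makes every coordinate accurate on average. We need all coordinates to be accurate at the same time, at no extra cost in $d$. To achieve this we repeat the inaccurate measurements, in the spirit of the resampling algorithm of Moser and Tardos \cite{MT}.

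\begin{lemma}\label{lem:measure}
Let $\delta>0$, let $U$ be a $\delta$-almost commuting unitary $d$-tuple on $\cH$, and put
\[
s=\frac6{5N}+16dN\delta,\qquad\Sigma=\{\lambda\in\bT^d:\dI(\lambda\to U)\le s\}.
\]
Then $\Sigma$ is compact and nonempty. For every normal state $\phi$ on $B(\cH)$ there is a completely positive map $\Phi\colon C(\Sigma)\to B(\cH)$ such that $\phi(\Phi(1))\ge\frac12$ and
\begin{equation}\label{eq:Phi}
\Phi(1)\le1,\qquad\Phi(1)+U_j^*\Phi(1)U_j-\Phi(z_j)^*U_j-U_j^*\Phi(z_j)\le s^2\quad(j=1,\ldots,d),
\end{equation}
where $z_1,\ldots,z_d$ are the coordinate functions.
\end{lemma}

\begin{proof}
The set $\Sigma$ is closed because $\lambda\mapsto\dI(\lambda\to U)$ is continuous. Let $B(\cH)$ act on $\cH\otimes\ell^2$ by ampliation, and choose a unit vector $\xi\in\cH\otimes\ell^2$ that represents $\phi$. Put $b=6N\delta$ and $\Omega=\bT^{2d}$, with coordinates $\zeta_1,\ldots,\zeta_{2d}$.

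For $t=0,\ldots,2d$ we define bounded Borel functions $T_t\colon\Omega\to C^*(U)$ and $\lambda^{(t)}\colon\Omega\to\bT^d$ that depend only on $\zeta_1,\ldots,\zeta_t$. Given these, we write
\[
R_{j,t}=f\bigl(\overline{\lambda^{(t)}_j}\,U_j\bigr)T_t,
\]
and we call the index $j$ {\em bad at time $t$} (at a given point of $\Omega$) if $\|R_{j,t}\xi\|>2db\|T_t\xi\|$. Start with $T_0=1$ and $\lambda^{(0)}=(1,\ldots,1)$. To {\em update the index $k$} at step $t$ means to set
\[
T_t=g(\bar\zeta_tU_k)T_{t-1},\qquad\lambda^{(t)}_k=\zeta_t,\qquad\lambda^{(t)}_j=\lambda^{(t-1)}_j\quad(j\ne k).
\]
At a step $t\le d$ we update the index $t$. At a step $t>d$ we update the least index that is bad at time $t-1$; if there is none, we leave $T$ and $\lambda$ unchanged.

We first prove estimates that hold on all vectors. Regard $T_t$ and $R_{j,t}$ as operators from $\cH$ to $L^2(\Omega,\cH)$. By \eqref{eq:g}, each $T_t$ is an isometry. Fix $\zeta_1,\ldots,\zeta_{t-1}$ and suppose that $k$ is updated at step $t$. Then $R_{k,t}=0$ because $fg=0$, and for $j\neq k$
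\[
R_{j,t}=g(\bar\zeta_tU_k)R_{j,t-1}+\Bigl[f\bigl(\overline{\lambda^{(t-1)}_j}\,U_j\bigr),g(\bar\zeta_tU_k)\Bigr]T_{t-1}.
\]
So \eqref{eq:g} and \eqref{eq:f} give, for every $j$ and every vector $\eta$,
\begin{equation}\label{eq:step}
\Bigl(\int_\bT\|R_{j,t}\eta\|^2\,d\zeta_t\Bigr)^{1/2}\le\|R_{j,t-1}\eta\|+b\|T_{t-1}\eta\|.
\end{equation}
This is trivially true also when nothing is updated. Since $R_{j,j}=0$, Minkowski's inequality yields
\begin{equation}\label{eq:R}
\|R_{j,t}\|\le(t-j)b\qquad(t\ge j).
\end{equation}
In the same way, each step increases the norm of $U_jT_t-T_tU_j$ by at most $2N\delta$. Write $T=T_{2d}$ and $\lambda=\lambda^{(2d)}$. Using \eqref{eq:f} and \eqref{eq:R}, we obtain
\begin{equation}\label{eq:inter}
\|\lambda_jT-TU_j\|\le\|(\lambda_j-U_j)T\|+\|U_jT-TU_j\|\le\frac6{5N}+2db+4dN\delta=s.
\end{equation}

Now we show that the procedure often ends with no bad index. For $t\ge d$ let $B_t\subseteq\Omega$ be the set where some index is bad at time $t$, and put
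\[
p_t=\int_{B_t}\|T_t\xi\|^2,\qquad E_t=\int_\Omega\|T_t\xi\|\sum_{j=1}^d\|R_{j,t}\xi\|.
\]
By \eqref{eq:R} and the Cauchy-Schwarz inequality, $E_d\le d^2b/2$. Let $t>d$. Nothing changes outside $B_{t-1}$, so $B_t\subseteq B_{t-1}$ and $p_t\le p_{t-1}$. On $B_{t-1}$, integrate first over $\zeta_t$. The term of the updated index falls from more than $2db\|T_{t-1}\xi\|^2$ to zero. Each of the other terms grows by at most $b\|T_{t-1}\xi\|^2$, by \eqref{eq:step} and the Cauchy-Schwarz inequality. Therefore
\[
E_t\le E_{t-1}-db\,p_{t-1}\le E_{t-1}-db\,p_{2d}.
\]
Summing over $t=d+1,\ldots,2d$ gives $d^2b\,p_{2d}\le E_d$, so $p_{2d}\le\frac12$.

Let $\Omega_0$ be the set of points outside $B_{2d}$ at which $T\xi\ne0$. Then $\int_{\Omega_0}\|T\xi\|^2\ge\frac12$. At each point of $\Omega_0$,
\[
\|(U_j-\lambda_j)T\xi\|\le\Bigl(\frac6{5N}+2db\Bigr)\|T\xi\|\le s\|T\xi\|\qquad(j=1,\ldots,d),
\]
so $\lambda\in\Sigma$. In particular $\Sigma\neq\emptyset$, and we may define $\Phi(a)=\int_{\Omega_0}a(\lambda)T^*T$ for $a\in C(\Sigma)$. This map is completely positive, $\Phi(1)\le1$, and $\phi(\Phi(1))\ge\frac12$. The second operator in \eqref{eq:Phi} equals $\int_{\Omega_0}(\lambda_jT-TU_j)^*(\lambda_jT-TU_j)$, which is at most $s^2$ by \eqref{eq:inter}.
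\end{proof}

\subsection{The upper bound}

A separation argument removes the dependence on the state.

\begin{theorem}\label{thm:commuting}
For every $\delta>0$ and every $\delta$-almost commuting unitary $d$-tuple $U$ there is a commuting unitary tuple $Z$ with $\dHR(U,Z)\le200\sqrt{d\delta}$.
\end{theorem}

\begin{proof}
Put $x=\sqrt{d\delta}$. Since $\dHR\le2$, we may assume that $x\le\frac14$. Take $N=\lceil1/(4x)\rceil\le1/(2x)$ in Lemma \ref{lem:measure}, so that $s\le13x$.

The completely positive maps $\Phi\colon C(\Sigma)\to B(\cH)$ that satisfy \eqref{eq:Phi} form a convex set, compact in the point-weak* topology. Hence the operators $\Phi(1)$ form a weak* compact convex set. Suppose that it does not meet the weak* closed convex set $\{T:T\ge\frac12\}$. By the Hahn-Banach theorem there is a hermitian normal functional $\phi$ with
\[
\sup_\Phi\phi(\Phi(1))<\inf\{\phi(T):T\ge\tfrac12\}.
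\]
The infimum is finite, so $\phi$ is positive, and we may normalize it to be a state. The infimum is then $\frac12$, which contradicts Lemma \ref{lem:measure}.

Thus some $\Phi$ satisfies \eqref{eq:Phi} and $\Phi(1)\ge\frac12$. Let $\Phi=X^*\pi(\cdot)X$ be its minimal Stinespring representation, and put $Z_j=\pi(z_j)$. Then $\frac12\le X^*X\le1$, and \eqref{eq:Phi} says that $\|Z_jX-XU_j\|\le s$. Lemma \ref{lem:polar} gives $\dI(U\to Z)\le3\sqrt2s$. The joint spectrum of $Z$ lies in $\Sigma$, so $\dI(Z\to U)\le s$ by \eqref{eq:fibres}. By Lemma \ref{lem:CB},
\[
\dHR(U,Z)\le(12+2\sqrt2)s\le200x.\qedhere
\]
\end{proof}

\subsection{Sharpness in both parameters}

The square root of $\delta$ is forced by an uncertainty relation. We prove this for all $\Theta$, since it will be needed later. If $w$ is a $\Theta$-commuting tuple, we denote by $\bar w$ the corresponding tuple on the conjugate Hilbert space, which is $(-\Theta)$-commuting.

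\begin{lemma}\label{lem:sqrt}
For every $\Theta$ and $0<\delta\le1$ we have $\omega_\Theta(\delta)\ge\sqrt\delta/3$.
\end{lemma}

\begin{proof}
Choose $\zeta\in\bT$ with $|\zeta-1|=\delta$, unitaries with $y_2y_1=\zeta y_1y_2$, and a $\Theta$-commuting tuple $w$. Then $U=(y_1,y_2,1,\ldots,1)\otimes w$ is $\delta$-almost $\Theta$-commuting. Suppose that $V$ is $\Theta$-commuting and $\|U^{(\infty)}-V\|<\eps$. The first two entries $a,b$ of $U^{(\infty)}\otimes\bar w$ satisfy $ba=\zeta ab$. The tuple $V\otimes\bar w$ commutes, so it has approximate joint eigenvectors. After multiplying $a$ and $b$ by unimodular scalars, we therefore find a unit vector $\xi$ with $\|(a-1)\xi\|,\|(b-1)\xi\|<\eps$. The same bounds hold for $a^*$ and $b^*$, and so
\[
\delta(1-2\eps)\le|\langle(\zeta-1)ab\xi,\xi\rangle|=|\langle[b-1,a-1]\xi,\xi\rangle|\le2\eps^2.
\]
This is false for $\eps=\sqrt\delta/3$.
\end{proof}

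\begin{theorem}\label{thm:sharp}
For $d\ge2$ and $0<\delta\le1$,
\[
\tfrac1{40}\min\{1,\sqrt{d\delta}\}\le\omega_0(\delta)\le200\sqrt{d\delta}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:commuting} and Lemma \ref{lem:sqrt}, it remains to prove the lower bound for $d\ge10$. Let $\sigma_j$ and $\tau_j$ act on $(\bC^2)^{\otimes d}$ as $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ in the $j$th factor. Put
\[
M=\frac1d\sum_{k=1}^d\tau_k,\qquad M_j=M-\frac{\tau_j}d,\qquad X_j=\sigma_jM_j.
\]
Each $X_j$ is selfadjoint of norm $1-1/d$. For $j\ne k$ we have $M_j\sigma_k=\sigma_k(M_j-2\tau_k/d)$, whence
\[
[X_j,X_k]=\frac2d\sigma_j\sigma_k(\tau_jM_j-\tau_kM_k),\qquad\|[X_j,X_k]\|\le\frac4d.
\]

We claim that $\|X^{(\infty)}-Y\|\ge0.1$ for every commuting selfadjoint tuple $Y$. Suppose not, and suppress the ampliation. Take a point $\lambda$ of the joint spectrum of $Y$ with $|\lambda_1|=\|Y_1\|\ge0.8$. There is a unit vector $\xi$ with $\|(X_j-\lambda_j)\xi\|\le0.1$ for all $j$. Since $\|X_j\xi\|=\|M_j\xi\|$, every $|\lambda_j|$ is within $0.2$ of $\|M\xi\|$. Hence $\|M\xi\|\ge0.6$, and $|\lambda_j|\ge0.4$ for all $j$. The selfadjoint contraction $\tau_jM_j$ anticommutes with $X_j$, so $\re\langle X_j\xi,\tau_jM_j\xi\rangle=0$. It follows that
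\[
|\langle\tau_jM_j\xi,\xi\rangle|\le0.1/|\lambda_j|\le0.25.
\]
But the average of the operators $\tau_jM_j$ is $M^2-1/d$, and $\|M\xi\|^2-1/d\ge0.26$. This proves the claim.

Let $t=\frac12\min\{1,\sqrt{d\delta}\}$ and $U_j=e^{itX_j}$. Then $\|[U_j,U_k]\|\le4t^2/d\le\delta$. If $V$ is a commuting unitary tuple, the claim applied to $Y_j=t^{-1}\im V_j$ gives
\[
\frac1{10}\le\frac{\|U^{(\infty)}-V\|}t+\frac{t^2}6.
\]
Since $t^2/6\le1/24$, we conclude that $\|U^{(\infty)}-V\|\ge t/20$.
\end{proof}

\begin{remark}
Let $X_1,\ldots,X_d$ be bounded selfadjoint operators whose commutators have norm at most $\delta$. Apply Theorem \ref{thm:commuting} to the unitaries $e^{itX_j}$, take imaginary parts as above, and let $t\to0$. This shows that the distance from $X^{(\infty)}$ to the commuting selfadjoint tuples is at most $200\sqrt{d\delta}$. For $d\ge10$, multiples of the tuple in the last proof show that this is optimal up to an absolute constant.
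\end{remark}

\section{Finding the rate for an arbitrary matrix $\Theta$}\label{sec:general}

\subsection{Reduction to gauge rotations}

For $x\in\bR^d$ write $e^{ix}=(e^{ix_1},\ldots,e^{ix_d})$. Let $G_\Theta$ be the closure of $\{e^{i\Theta n}:n\in\bZ^d\}$ in $\bT^d$. Since $\Theta$ is antisymmetric, $G_\Theta$ and $\Gamma_\Theta$ are annihilators of each other. If $U$ is $\delta$-almost $\Theta$-commuting, then conjugating by one factor of $U^n$ at a time, as in \cite[Proposition 4.6]{GS24}, gives
\begin{equation}\label{eq:conj}
\|U^nU_k(U^n)^*-e^{i(\Theta n)_k}U_k\|\le|n|_1\delta\qquad(n\in\bZ^d,\ k=1,\ldots,d).
\end{equation}
For a unitary tuple $U$ put
\[
\Delta_\Theta(U)=\sup_{\lambda\in G_\Theta}\dHR(\lambda U,U).
\]

Let $w$ be an irreducible $\Theta$-commuting tuple. For $n\in\Gamma_\Theta$ the unitary $w^n$ is a scalar by \eqref{eq:conj}, so $(\bar w\otimes w)^n=1$. Thus $\bar w\otimes w$ is a commuting tuple with joint spectrum in $G_\Theta$, and \eqref{eq:fibres} gives
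\begin{equation}\label{eq:twist}
\dHR(U\otimes\bar w\otimes w,U)\le\Delta_\Theta(U).
\end{equation}

The following theorem sharpens \cite[Theorem 4.7]{GS24}, where almost invariance under all of $\bT^d$ is assumed and a square root is lost. Changing the phases by a tensor factor is a device used in \cite{GPSS,GS22}; compare also the reduction for rational phases in \cite{Her}.

\begin{theorem}\label{thm:reduction}
If $U$ is a $\delta$-almost $\Theta$-commuting unitary $d$-tuple, then
\[
\tfrac12\Delta_\Theta(U)\le\dist_\Theta(U)\le\Delta_\Theta(U)+200\sqrt{d\delta}.
\]
\end{theorem}

\begin{proof}
If $V$ is $\Theta$-commuting, then $\Delta_\Theta(V)=0$ by \eqref{eq:conj} and continuity. Hence $\Delta_\Theta(U)\le2\dHR(U,V)$, which gives the first inequality. The tuple $U\otimes\bar w$ is $\delta$-almost commuting, so Theorem \ref{thm:commuting} provides a commuting $Z$ with $\dHR(U\otimes\bar w,Z)\le200\sqrt{d\delta}$. The tuple $Z\otimes w$ is $\Theta$-commuting, and $\dHR(U,Z\otimes w)\le\Delta_\Theta(U)+200\sqrt{d\delta}$ by \eqref{eq:twist}.
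\end{proof}

\subsection{Estimating the effect of a gauge rotation}

In this subsection $0<\delta\le1$ and $U$ is $\delta$-almost $\Theta$-commuting. All constants depend only on $d$. Put
\[
L(x)=\dHR(e^{ix}U,U)\qquad(x\in\bR^d).
\]
The function $L$ is even and subadditive, $L(x)\le\tn x$, and $L(\Theta k)\le\sqrt d\,\delta|k|$ for $k\in\bZ^d$ by \eqref{eq:conj}. To combine these bounds we use H{\aa}stad's form of Khinchin's transference theorem \cite{Khi}.

\begin{theorem}[H{\aa}stad \cite{Hastad}]\label{thm:transference}
Let $\Lambda\subset\bR^p$ be a lattice of full rank and let $z\in\bR^p$. There is a nonzero $v\in\bR^p$ such that $v\cdot\Lambda\subseteq2\pi\bZ$ and
\[
\dist(z,\Lambda)\le(6p^2+1)\frac{\tn{v\cdot z}}{|v|}.
\]
\end{theorem}

\begin{lemma}\label{lem:lattice}
There is a constant $C_1$ such that for all $x\in\bR^d$
\[
L(x)\le C_1\sup_{0\ne n\in\bZ^d}\frac{\tn{n\cdot x}}{\max\{|n|,\tn{\Theta n}/\delta\}}.
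\]
\end{lemma}

\begin{proof}
Let $\Lambda=\{(\Theta k+2\pi l,\delta k):k,l\in\bZ^d\}\subset\bR^{2d}$ and $z=(x,0)$. For all $k,l$ we have $L(x)\le|x-\Theta k-2\pi l|+\sqrt d\,\delta|k|$, so $L(x)\le\sqrt{d+1}\,\dist(z,\Lambda)$. A vector $v=(n,y)$ satisfies $v\cdot\Lambda\subseteq2\pi\bZ$ exactly when $n\in\bZ^d$ and $\delta y-\Theta n\in2\pi\bZ^d$. In that case $v\cdot z=n\cdot x$ and $|v|\ge\max\{|n|,\tn{\Theta n}/\delta\}$. Now apply Theorem \ref{thm:transference}.
\end{proof}

Lemma \ref{lem:lattice} is enough to prove stability for all $\Theta$, but it does not always give the correct rate. The additional input is that a rotation which moves $U$ only a little can be replaced by rotations through small angles. The isometry in the next proof is a relative of the one in \cite[Lemma 3.1]{GS24}.

\begin{lemma}\label{lem:local}
There is a constant $C_2$ such that for all $x\in\bR^d$
\[
L(x)\le C_2\sqrt\delta+6\sup\bigl\{L(y):\tn y\le C_2(L(x)+\sqrt\delta)\bigr\}.
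\]
\end{lemma}

\begin{proof}
Put $r=L(x)+\sqrt\delta$ and $B=U^{(\infty)}$, and choose a unitary conjugate $A$ of $e^{ix}B$ with $\|A-B\|\le r$. Both tuples are $\delta$-almost $\Theta$-commuting. Let $e_1,\ldots,e_d$ be the standard basis of $\bZ^d$. By moving the factor $B_j$ to its place, we see that each of $B_jB^n$ and $B^nB_j$ is within $|n|_1\delta$ of a unimodular multiple of $B^{n+e_j}$. The same holds for $A$, with the same scalars. Hence the unitaries $T_n=B^n(A^n)^*$ satisfy
\begin{equation}\label{eq:Tn}
\|B_jT_nA_j^*-T_{n+e_j}\|\le2|n|_1\delta,\qquad\|T_n-T_{n+e_j}\|\le r+2|n|_1\delta,
\end{equation}
where for the second estimate we compare both operators with $B^nB_jA_j^*(A^n)^*$.

Let $(\epsilon_n)$ be the standard basis of $\ell^2(\bZ^d)$ and let $S_j\epsilon_n=\epsilon_{n+e_j}$. Put $N=\lceil\delta^{-1/2}\rceil$, and let $a\in\ell^2(\bZ^d)$ be the unit vector proportional to $n\mapsto\prod_j\max\{N-|n_j|,0\}$. Then $\|S_ja-a\|^2=6/(2N^2+1)\le4\delta$, and $|n|_1\le d\delta^{-1/2}$ on the support of $a$. Define an isometry by
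\[
W\eta=\sum_na(n)\,T_n\eta\otimes\epsilon_n.
\]
The operator $\eta\mapsto\sum_na(n)T_{n+e_j}\eta\otimes\epsilon_{n+e_j}$ is within $2\sqrt\delta$ of $W$. So, with $s=(2d+2)\sqrt\delta$, the estimates \eqref{eq:Tn} give
\[
\|(B_j\otimes S_j)W-WA_j\|\le s,\qquad\|(1\otimes S_j)W-W\|\le r+s.
\]
Let $P$ be the spectral projection of the commuting tuple $S$ for the set
\[
\Sigma=\Bigl\{\mu\in\bT^d:\sum_j|\mu_j-1|^2\le2d(r+s)^2\Bigr\}.
\]
By Chebyshev's inequality, $X=(1\otimes P)W$ satisfies $X^*X\ge\frac12$. Let $Z$ be the restriction of $S$ to the range of $P$. Then $\|(B\otimes Z)X-XA\|\le s$, so Lemma \ref{lem:polar} and \eqref{eq:fibres} give
\[
\dI(e^{ix}U\to U)\le\dI(A\to B\otimes Z)+\dI(B\otimes Z\to B)\le3\sqrt2s+\sup_{e^{iy}\in\Sigma}L(y).
\]
Since $L(-x)=L(x)$, the same bound holds for $\dI(U\to e^{ix}U)=\dI(e^{-ix}U\to U)$. By Lemma \ref{lem:CB}, $L(x)\le24s+6\sup_{e^{iy}\in\Sigma}L(y)$. Finally, $e^{iy}\in\Sigma$ implies $\tn y\le\frac\pi2\sqrt{2d}\,(r+s)$.
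\end{proof}

\begin{proposition}\label{prop:upper}
There are constants $C$ and $M$, depending only on $d$, such that for every $\Theta$ and $0<\delta\le1$
\[
\omega_\Theta(\delta)\le C\bigl(\sqrt\delta+\min\{\kappa_\Theta(\delta),\rho_\Theta(M\delta)\}\bigr).
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:reduction}, it suffices to bound $L(x)$ for $e^{ix}\in G_\Theta$. For such $x$, the terms with $n\in\Gamma_\Theta$ vanish in Lemma \ref{lem:lattice}. Hence $L(x)\le\pi C_1\kappa_\Theta(\delta)$.

Put $M=12C_1C_2$, and apply Lemma \ref{lem:lattice} to an arbitrary $y\in\bR^d$. A term with $\tn{\Theta n}\le M\delta|n|$ is at most $\pi\rho_\Theta(M\delta)$. Any other term is at most $\tn y/M$, because $\tn{n\cdot y}\le|n|\tn y$. Thus
\[
L(y)\le\pi C_1\rho_\Theta(M\delta)+C_1\tn y/M.
\]
Inserting this in Lemma \ref{lem:local} gives
\[
L(x)\le C_2\sqrt\delta+6\pi C_1\rho_\Theta(M\delta)+\tfrac12\bigl(L(x)+\sqrt\delta\bigr),
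\]
and therefore $L(x)\le(2C_2+1)\sqrt\delta+12\pi C_1\rho_\Theta(M\delta)$.
\end{proof}

\subsection{Tuples that are hard to approximate}

Besides Lemma \ref{lem:sqrt} there are two obstructions. A monomial may be scalar for $U$ although the relations prevent it from being central. Conversely, a monomial may be far from central for $U$ although the relations force it to be central.

Both are detected as follows. Given $n\in\bZ^d\setminus\Gamma_\Theta$, choose $j$ with $(\Theta n)_j\notin2\pi\bZ$, and an integer $p$ such that $\chi_n=e^{-ip(\Theta n)_j}$ satisfies $|\chi_n-1|\ge1$. By \eqref{eq:conj}, for every $\Theta$-commuting $V$ the unitary $R=V_j^p$ satisfies
\begin{equation}\label{eq:detect}
RV^nR^*=\chi_nV^n,\qquad RV^mR^*=V^m\quad(m\in\Gamma_\Theta).
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $\Theta'$ be a real antisymmetric matrix with $|e^{i\theta'_{k,\ell}}-e^{i\theta_{k,\ell}}|\le\delta$ for all $k,\ell$. If $n\in\Gamma_{\Theta'}\setminus\Gamma_\Theta$, then $\omega_\Theta(\delta)\ge1/(2|n|_1)$.
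\end{lemma}

\begin{proof}
An irreducible $\Theta'$-commuting tuple $U$ is $\delta$-almost $\Theta$-commuting, and $U^n$ is a scalar $c$. If $V$ is $\Theta$-commuting and $\eps=\|U^{(\infty)}-V\|$, then $\|V^n-c\|\le|n|_1\eps$. By \eqref{eq:detect}, also $\|\chi_nV^n-c\|\le|n|_1\eps$. Hence $1\le|\chi_n-1|\le2|n|_1\eps$.
\end{proof}

\begin{lemma}\label{lem:shear}
Let $0\ne m\in\Gamma_\Theta$ and $n\in\bZ^d\setminus\Gamma_\Theta$ satisfy $|m|\,\tn{\Theta n}\le1$. Then
\[
\omega_\Theta(\delta)\ge\frac t{16d},\qquad\text{where }t=\min\Bigl\{\frac1{|m|_1},\frac1{16|n|_1},\frac\delta{\tn{\Theta n}}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Replacing $m$ by $-m$ if necessary, choose $k$ with $m_k\ge|m|_1/d$. Choose $x\in\Theta n+2\pi\bZ^d$ with $|x|=\tn{\Theta n}$. Let $w$ be an irreducible $\Theta$-commuting tuple and put $y=\alpha w^n$, where $\alpha\in\bT$ will be specified shortly. Then $w_j^*yw_j=e^{ix_j}y$ for all $j$. Define
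\[
U_k=w_k\exp(it\re y),\qquad U_j=w_j\quad(j\ne k).
\]
We have $\|U-w\|\le t$ and $\|[w_j,\exp(it\re y)]\|\le t|x_j|\le\delta$. Thus $U$ is $\delta$-almost $\Theta$-commuting. Moving all exponentials to the right gives
\[
U^m=w^m\exp\bigl(it\re(\beta y)\bigr),\qquad\beta=\exp\Bigl(i\sum_{j>k}m_jx_j\Bigr)\sum_{l=0}^{m_k-1}e^{ilx_k}.
\]
Here $w^m$ is a scalar, and $m_k/2\le|\beta|\le m_k$ because $m_k|x_k|\le1$. The number $\beta$ does not depend on $\alpha$, so we can choose $\alpha$ such that the spectrum of $\beta(\chi_n-1)y$ contains $|\beta(\chi_n-1)|$. Since $t|\beta|\le1$ and $1\le|\chi_n-1|\le2$, it follows that
\begin{equation}\label{eq:shear}
\bigl\|\exp\bigl(it\re(\beta\chi_ny)\bigr)-\exp\bigl(it\re(\beta y)\bigr)\bigr\|\ge\bigl|e^{it|\beta(\chi_n-1)|}-1\bigr|\ge t|\beta|/2.
\end{equation}

Let $V$ be $\Theta$-commuting and let $\eps=\|U^{(\infty)}-V\|$. We may assume that $\eps\le t$, and we suppress the ampliation. Then $\|y-\alpha V^n\|\le2|n|_1t$, so the unitary $R$ of \eqref{eq:detect} satisfies
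\[
\|RyR^*-\chi_ny\|\le4|n|_1t\le\tfrac14,\qquad\|RU^mR^*-U^m\|\le2|m|_1\eps.
\]
Hence the left side of \eqref{eq:shear} is at most $t|\beta|/4+2|m|_1\eps$. We conclude that $\eps\ge t|\beta|/(8|m|_1)\ge t/(16d)$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is a constant $C$ such that, for every real antisymmetric $d\times d$ matrix $\Theta$ and $0<\delta\le1$,
\[
C^{-1}\psi_\Theta(\delta)\le\omega_\Theta(\delta)\le C\,\psi_\Theta(C\delta).
\]
In particular, $\lim_{\delta\to0}\omega_\Theta(\delta)=0$ for every $\Theta$.
\end{theorem}

\begin{proof}
The upper bound follows from Proposition \ref{prop:upper}, as $\kappa_\Theta$ and $\rho_\Theta$ are nondecreasing. For every $\eps>0$, only finitely many $n$ have $1/|n|>\eps$, and for each of these that lies outside $\Gamma_\Theta$ we have $\delta/\tn{\Theta n}\to0$ as $\delta\to0$. Hence $\kappa_\Theta(\delta)\to0$, which gives the last assertion.

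For the lower bound, by Lemma \ref{lem:sqrt} it suffices to show that $\min\{\kappa_\Theta(\delta),\rho_\Theta(\delta)\}\le C\omega_\Theta(\delta)$. Let $m$ attain the maximum that defines $\rho_\Theta(\delta)$. If $|m|>\delta^{-1/2}$, Lemma \ref{lem:sqrt} applies again. So assume that $\delta|m|^2\le1$.

Suppose that $m\notin\Gamma_\Theta$. Write $\Theta m=2\pi l+x$ with $l\in\bZ^d$ and $|x|\le\delta|m|$. Since $m\cdot\Theta m=0$, we have $m\cdot x\in2\pi\bZ$. Also $|m\cdot x|\le1$, so $m\cdot x=0$. The antisymmetric matrix
\[
\Theta'=\Theta-\frac{xm^{\mathsf T}-mx^{\mathsf T}}{|m|^2}
\]
therefore satisfies $\Theta'm=2\pi l$, and its entries differ from those of $\Theta$ by at most $|x|/|m|\le\delta$. Lemma \ref{lem:scalar} gives $\omega_\Theta(\delta)\ge\rho_\Theta(\delta)/(2\sqrt d)$.

Suppose that $m\in\Gamma_\Theta$. For every $n\in\bZ^d\setminus\Gamma_\Theta$ we have
\[
\min\Bigl\{\frac1{|m|},\frac1{|n|},\frac\delta{\tn{\Theta n}}\Bigr\}\le C\omega_\Theta(\delta).
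\]
Indeed, if $|m|\,\tn{\Theta n}\le1$, this follows from Lemma \ref{lem:shear}. Otherwise the geometric mean of the first and the third terms is less than $\sqrt\delta$, and it follows from Lemma \ref{lem:sqrt}. Taking the supremum over $n$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:holder}
Let $0<\alpha\le\frac12$. Then $\omega_\Theta(\delta)=O(\delta^\alpha)$ as $\delta\to0$ if and only if there is $c>0$ such that
\[
\tn{\Theta n}\ge c|n|^{1-1/\alpha}\qquad\text{for all }n\in\bZ^d\setminus\Gamma_\Theta.
\]
In particular, $\omega_\Theta(\delta)=O(\sqrt\delta)$ if $\Theta/2\pi$ is rational. No exponent $\alpha>\frac12$ is possible for any $\Theta$.
\end{corollary}

\begin{proof}
If the condition holds, then $\min\{1/|n|,\delta/\tn{\Theta n}\}\le|n|^{\alpha-1}(\delta/\tn{\Theta n})^\alpha\le(\delta/c)^\alpha$, so $\kappa_\Theta(\delta)\le(\delta/c)^\alpha$. Conversely, for $n\notin\Gamma_\Theta$ put $\delta_n=\tn{\Theta n}/|n|$. Both $\kappa_\Theta(\delta_n)$ and $\rho_\Theta(\delta_n)$ are at least $1/|n|$, and $\delta_n\to0$ as $|n|\to\infty$. A H\"older estimate thus gives $1/|n|=O(\delta_n^\alpha)$, which is the condition. If $\Theta/2\pi$ is rational, then $\tn{\Theta n}$ takes finitely many values. The last assertion is Lemma \ref{lem:sqrt}.
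\end{proof}

\begin{remark}
If $C^*(U)$ contains no nonzero compact operator, then $U$ is approximately unitarily equivalent to $U^{(\infty)}$ by Voiculescu's theorem \cite[Corollary II.5.6]{Dav}. As in \cite[Example 4.10]{GS24}, the upper bounds then hold for $U$ without ampliation.
\end{remark}

\section{Locating the jumps for almost $q$-commuting pairs}

In this section $d=2$ and all constants are absolute. Proposition \ref{prop:upper} allows for an obstruction from any root of unity within $M\delta$ of $q$. We now show that only those within $\delta$ of $q$ matter.

\subsection{Pairs whose commutator has a sign}

The next lemma says that if the commutator of an almost commuting pair lies strictly on one side of $1$, then every point of $\bT^2$ is an approximate joint eigenvalue. We regard the pair as a connection of positive curvature over the torus, and adapt the factorization used by Aharonov and Casher \cite{AC} to find zero modes in a magnetic field.

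\begin{lemma}\label{lem:sign}
Let $0<\gamma\le\beta<\pi$, and let $u,v$ be unitaries on $\cH$ such that the spectrum of $uvu^*v^*$ lies in $\{e^{it}:\gamma\le t\le\beta\}$. Then $\dI(\lambda\to(u,v))\le4\sqrt\beta$ for every $\lambda\in\bT^2$.
\end{lemma}

\begin{proof}
The hypothesis is unchanged by gauge rotations, so we may assume that $\lambda=(1,1)$. Write $v^*uvu^*=e^{ih}$ with $\gamma\le h\le\beta$.

For a unitary $a$ on a Hilbert space $\mathcal E$, let $D_a$ be the selfadjoint operator $s\mapsto-is'$ on $L^2([0,1],\mathcal E)$ with the boundary condition $s(1)=as(0)$. If functions are extended to $\bR$ by $s(x+1)=as(x)$, then $(e^{itD_a}s)(x)=s(x+t)$. In particular $e^{iD_a}=a$, and so
\begin{equation}\label{eq:Da}
\|(a-1)s\|\le\|D_as\|\qquad(s\in\dom D_a).
\end{equation}
Let $b$ be multiplication by $b(x)=ve^{ixh}$ on $\cK=L^2([0,1],\cH)$. Since $b(1)u=ub(0)$, the unitary $b$ maps $\dom D_u$ onto itself, and $b^*D_ub=D_u+h$. On $\cL=L^2([0,1],\cK)$ consider the selfadjoint operators
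\[
(Xs)(y)=(D_u+yh)s(y),\qquad Y=D_{b^*}.
\]
For $0\le t\le1$, the unitary $e^{itY}$ preserves $\dom X$, and
\begin{equation}\label{eq:weyl}
e^{itY}X=(X+B_t)e^{itY},\qquad B_t(y)=\begin{cases}th,&y<1-t,\\(1-y)h+(y+t-1)b^*hb,&y\ge1-t.\end{cases}
\end{equation}
Note that $\|B_t\|\le\beta t$, and that $B_t/t\to h$ strongly as $t\to0$.

Let $\mathcal D=\dom X\cap\dom Y$, and define $T_\pm=X\pm iY$ on $\mathcal D$. For $s\in\mathcal D$, \eqref{eq:weyl} gives $\langle Xs,e^{-itY}s\rangle=\langle e^{itY}s,Xs\rangle+\langle B_te^{itY}s,s\rangle$. Differentiating at $t=0$, we get $i\langle Xs,Ys\rangle-i\langle Ys,Xs\rangle=\langle hs,s\rangle$, that is,
\begin{equation}\label{eq:AC}
\|T_\pm s\|^2=\|Xs\|^2+\|Ys\|^2\mp\langle hs,s\rangle.
\end{equation}
Since $X$ and $Y$ are closed and $h$ is bounded, \eqref{eq:AC} shows that $T_+$ and $T_-$ are closed.

We check that $T_+^*=T_-$. For $0<r\le1$ put $J_r=r^{-1}\int_0^re^{itY}dt$. The operators $J_r$ and $J_r^*$ map $\cL$ into $\dom Y$ and tend strongly to $1$ as $r\to0$. By \eqref{eq:weyl}, $J_r$ preserves $\dom X$, and $XJ_r=J_rX-K_r$ there, with $\|K_r\|\le\beta r$. In particular $\mathcal D$ is dense, and clearly $T_-\subseteq T_+^*$. If $\eta\in\dom T_+^*$, then for all $s\in\dom X$
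\[
\langle s,J_r^*T_+^*\eta\rangle=\langle T_+J_rs,\eta\rangle=\langle Xs,J_r^*\eta\rangle-\langle s,K_r^*\eta+iYJ_r^*\eta\rangle.
\]
As $X$ is selfadjoint, it follows that $J_r^*\eta\in\mathcal D$ and $T_-J_r^*\eta=J_r^*T_+^*\eta+K_r^*\eta$. The right side tends to $T_+^*\eta$, and $T_-$ is closed. Hence $\eta\in\mathcal D$, as required.

Let $\mu=\inf\{\|T_+s\|:s\in\mathcal D,\ \|s\|=1\}$. By \eqref{eq:AC}, $\|T_+^*s\|^2\ge(\mu^2+2\gamma)\|s\|^2$ on $\mathcal D$. If $\mu>0$, then $T_+$ and $T_+^*$ are both bounded below, hence invertible, and
\[
\mu^{-1}=\|T_+^{-1}\|=\|(T_+^*)^{-1}\|\le(\mu^2+2\gamma)^{-1/2},
\]
which is absurd. So $\mu=0$, and by \eqref{eq:AC} there is a unit vector $s\in\mathcal D$ with $\|Xs\|,\|Ys\|\le2\sqrt\beta$. By \eqref{eq:Da} and the bound $\|b-v\|\le\beta$,
\[
\|(u-1)s\|\le\|Xs\|+\beta\le4\sqrt\beta,\qquad\|(v-1)s\|\le\|(b^*-1)s\|+\beta\le\|Ys\|+\beta\le4\sqrt\beta.
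\]
Since $u$ and $v$ act on $\cL=\cH\otimes L^2([0,1]^2)$ by ampliation, this proves the lemma.
\end{proof}

\subsection{The modulus of stability for pairs}

Recall that $\nu_q(\delta)$ is the least order of a root of unity $\zeta$ with $0<|\zeta-q|\le\delta$.

\begin{theorem}\label{thm:pairs}
There is an absolute constant $C$ such that, for all $q\in\bT$ and $0<\delta\le1$,
\[
C^{-1}\Bigl(\sqrt\delta+\frac1{\nu_q(\delta)}\Bigr)\le\omega_q(\delta)\le C\Bigl(\sqrt\delta+\frac1{\nu_q(\delta)}\Bigr).
\]
\end{theorem}

\begin{proof}
Write $\nu=\nu_q(\delta)$ and $q=e^{i\theta}$. For the lower bound we may assume, by Lemma \ref{lem:sqrt}, that $\nu\le\delta^{-1/2}$. Distinct $\nu$th roots of unity are at distance at least $4/\nu>\delta$, so $q^\nu\ne1$. Lemma \ref{lem:scalar}, applied to the vector $(\nu,0)$, gives $\omega_q(\delta)\ge1/(2\nu)$.

For the upper bound, let $M$ be as in Proposition \ref{prop:upper} and put $\delta'=(M+1)\delta$. Since $\omega_q\le2$, we may assume that $\delta'\le1$. We have $\tn{\Theta m}^2=\tn{m_1\theta}^2+\tn{m_2\theta}^2$. Hence $\rho_\Theta(M\delta)=1/n$, where $n$ is the least positive integer with $\tn{n\theta}\le M\delta n$. There is an $n$th root of unity $\zeta$ with $|\zeta-q|\le M\delta$. If $n\ge\delta^{-1/2}$, or if $0<|\zeta-q|\le\delta$, then $1/n\le\sqrt\delta+1/\nu$, and Proposition \ref{prop:upper} finishes the proof.

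We are left with the case where $n<\delta^{-1/2}$ and either $\zeta=q$ or $|\zeta-q|>\delta$. Let $U$ be a $\delta$-almost $q$-commuting pair; we show that $\dist_q(U)=O(\sqrt\delta)$. The pair $U$ is $\delta'$-almost $\zeta$-commuting, and $G_\zeta=\{(\zeta^j,\zeta^k):0\le j,k<n\}$. By \eqref{eq:conj},
\begin{equation}\label{eq:finite}
\Delta_\zeta(U)\le2n\delta'=O(\sqrt\delta).
\end{equation}
If $\zeta=q$, we are done by Theorem \ref{thm:reduction}.

Suppose that $|\zeta-q|>\delta$. Let $w$ be an irreducible $\zeta$-commuting pair, and put $A=U\otimes\bar w$. The spectrum of $A_2A_1A_2^*A_1^*$ lies in the closed arc $\{z\in\bT:|z-\bar\zeta q|\le\delta\}$. This arc does not contain $1$, and all its points are within $\delta'$ of $1$. So Lemma \ref{lem:sign} applies to $(A_1,A_2)$ or to $(A_2,A_1)$ with $\beta=\pi\delta'/2$, and $\dI(\mu\to A)=O(\sqrt\delta)$ for all $\mu\in\bT^2$. By Theorem \ref{thm:commuting} there is a commuting pair $Z$ with $\dHR(A,Z)=O(\sqrt\delta)$. Using \eqref{eq:fibres}, we get for every $\lambda\in\bT^2$
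\[
\dI(\lambda A\to A)\le\dHR(\lambda A,\lambda Z)+\dI(\lambda Z\to A)=O(\sqrt\delta).
\]
Applying this to $\lambda$ and $\bar\lambda$, we obtain $\dHR(\lambda A,A)=O(\sqrt\delta)$ from Lemma \ref{lem:CB}. Now tensor with $w$. By \eqref{eq:twist} and \eqref{eq:finite}, $\dHR(A\otimes w,U)=O(\sqrt\delta)$, and therefore $\dHR(\lambda U,U)=O(\sqrt\delta)$ for every $\lambda\in\bT^2$. Theorem \ref{thm:reduction} gives $\dist_q(U)=O(\sqrt\delta)$.
\end{proof}

\begin{example}\label{ex:pairs}
Let $q=e^{2\pi ia}$ with $a$ irrational. By Corollary \ref{cor:holder}, for $0<\alpha\le\frac12$ we have $\omega_q(\delta)=O(\delta^\alpha)$ if and only if $|a-p/n|\ge cn^{-1/\alpha}$ for some $c>0$ and all fractions $p/n$. So the supremum of the H\"older exponents is the reciprocal of the irrationality exponent of $a$. The rate $\sqrt\delta$ holds exactly when $a$ is badly approximable, and no H\"older estimate holds when $a$ is a Liouville number.

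To see a jump, let $q\neq1$ be close to $1$ and put $\delta_0=|q-1|$. For $\delta<\delta_0$, a root of unity within $\delta$ of $q$ is different from $1$ and lies within $2\delta_0$ of it, so its order is at least $2/\delta_0$. Theorem \ref{thm:pairs} and Lemma \ref{lem:scalar} give
\[
\omega_q(\delta)\le C\sqrt{\delta_0}\quad\text{for all }\delta<\delta_0,\qquad\text{but}\qquad\omega_q(\delta_0)\ge\tfrac12.
\]
In particular, although every relation $vu=quv$ is stable after ampliation, the stability is not uniform in $q$.
\end{example}

\end{document}
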